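\documentclass[11pt]{amsart}
\usepackage{amssymb,amscd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\X}{\mathfrak X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}
\newcommand{\PP}{\mathcal P}
\newcommand{\e}{\varepsilon}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\spn}{sp}
\DeclareMathOperator*{\Ave}{Ave}

\title[Short proofs for non-completely-continuous operators]
{Short Proofs of the Girardi--Johnson Theorems on
Non-Completely-Continuous Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47B38, 47A68, 46B22, 46B28}

\begin{document}

\begin{abstract}
Girardi and Johnson showed that every non-completely-continuous
operator on $L_1$ acts on a suitable Haar system like the Rademacher
coefficient operator, which therefore factors through it. We give a
short proof of their full structure theorem that needs neither
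Rosenthal's $\ell_1$ theorem nor any perturbation argument. We also
deduce directly from Mazur's theorem their result that no
non-completely-continuous operator is universal when arbitrary domains
are allowed.
\end{abstract}

\maketitle

An operator $S$ \emph{factors through} an operator $T$ if $S=BTA$ for
some operators $A$ and $B$. (Operators are bounded and linear, and act
between real Banach spaces.) A member of a class of operators is
\emph{universal} for the class if it factors through every member. The
classical examples map $\ell_1$ into $\ell_\infty$: the summing
operator for the non-weakly-compact operators \cite{LP}, and the
inclusion for the non-compact operators \cite{J}.

An operator is \emph{completely continuous} if the image of every weakly
null sequence is norm null. With $r_0=1,r_1,r_2,\dots$ denoting the
Rademacher functions, the operator
\[
  T_0\colon L_1\to\ell_\infty,\qquad
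  T_0f=\Bigl(\int r_nf\,d\mu\Bigr)_{n\ge0},
\]
lacks this property. Girardi and Johnson \cite{GJ2} proved that $T_0$ is
universal for the non-completely-continuous operators on $L_1$
(Corollary~4 below). They derived this from a structure theorem
(Theorem~1), whose forerunners are the Rademacher trees of \cite{G} and
the decompositions of \cite{GJ1}. They also proved that the class of all
non-completely-continuous operators has no universal member
(Theorem~5). These three results keep the numbers they have in
\cite{GJ2}; the purpose of this note is to simplify their proofs.

The only earlier proof of Theorem~1 that we know is the one in
\cite{GJ2}. It prepares a sequence of functionals by means of
Rosenthal's $\ell_1$ theorem and pairs it with a weakly null sequence of
test functions. After a separate argument for the first Haar function,
it perturbs both sequences at every level, while controlling the errors
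so that the $\ell_1$ estimate survives. We retain from that proof the
induction on levels, the use of a weak* limit of products, and the
extreme point method for splitting sets. The steps just listed all
disappear. The main reason is that a bounded function $T^*y^*$ can serve
as its own test function, so that one exact choice of $y^*$, made by the
Hahn--Banach theorem, meets the constraints on both sides of the
pairing.

We write $\mu$ for Lebesgue measure on $\Omega=[0,1]$ and $L_p$ for
$L_p(\mu)$. The unit ball and unit sphere of a Banach space $\X$ are
$B(\X)$ and $S(\X)$, and $D^\perp\subset\X^*$ is the annihilator of
$D\subset\X$. A \emph{sign} is a measurable function
$\Omega\to\{-1,1\}$. A set $N\subset S(\X^*)$ \emph{norms} a subspace
$\X_0$ \emph{within} $\tau$ if each $x\in\X_0$ satisfies
$\|x\|\le\tau x^*(x)$ for some $x^*\in N$. When $\X_0$ is finite
dimensional and $\tau>1$, compactness provides a finite such $N$.
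Besides the theorems of Hahn--Banach, Alaoglu and Krein--Milman, the
proof of Theorem~1 quotes one classical fact: a weakly null sequence in
$L_1$ is uniformly integrable \cite[Section~III.2]{DU}. Thus, for each
$\e>0$, it lies in $M B(L_\infty)+\e B(L_1)$ for some $M$.

A \emph{dyadic splitting} is a family
$\{A^n_k: n\ge0,\ 1\le k\le2^n\}$ of sets of positive measure in which
$A^n_k$ is the disjoint union of $A^{n+1}_{2k-1}$ and $A^{n+1}_{2k}$,
and these two sets have the same measure. The levels of its
\emph{Haar system} are
\[
  H_0=\Bigl\{\frac{1_{A^0_1}}{\mu(A^0_1)}\Bigr\},\qquad
  H_{n+1}=\Bigl\{\frac{1_{A^{n+1}_{2k-1}}-1_{A^{n+1}_{2k}}}{\mu(A^n_k)}
  : 1\le k\le 2^n\Bigr\}.
\]
For the splitting of $\Omega$ into dyadic intervals, $T_0$ sends all of
$H_n$ to the unit vector $e_n$. So the $n$th coordinate functional is
$1$ on the image of the $n$th level and $0$ on the images of the other
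levels. Theorem~1 finds such functionals in general.

\begin{theorem}[Girardi--Johnson]
Let $T\colon L_1\to\X$ fail to be completely continuous. Let $\Y$ be a
subspace of $\X^*$ containing a subset of $S(\X^*)$ that norms $\X$
within some constant, and let $\tau_n>1$ for $n\ge0$. Then one can find
$\delta>0$, a dyadic splitting with Haar levels $H_n$, functionals
$x_n^*\in S(\X^*)\cap\Y$, and finite sets $Z_n\subset S(\X^*)$ such
that, for all $n,m\ge0$,
\begin{enumerate}
\item $x_n^*(Th)=\delta\cdot\delta_{n,m}$ whenever $h\in H_m$;
\item $T^*x_n^*\to0$ weak* in $L_\infty$;
\item $\{T^*x_n^*\}$ is equivalent to the unit vector basis of $\ell_1$;
\item $Z_n$ norms $\spn\bigcup_{j\le n}TH_j$ within $\tau_n$;
\item every member of $Z_n$ vanishes on $TH_{n+1}$.
\end{enumerate}
The sequence $\{x_n^*\}$ is then equivalent to the $\ell_1$ basis as
well. When $\prod\tau_n<\infty$, the spaces $\spn TH_n$ are a finite
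dimensional decomposition of their closed span, with constant at most
$\prod\tau_n$. For separable $\X$, one can also make $\{x_n^*\}$
weak*-null.
\end{theorem}

The last sentence is a small addition, which shortens the proof of
Corollary~4. We need two lemmas. The first supplies the functionals. Its
proof opens with a well-known compactness criterion (cf.\ \cite{B}).

\begin{lemma}
Let $T$ and $\Y$ be as in Theorem~1. There is $w\in L_\infty$ with
$\int w\,d\mu>0$ which, for every finite $D\subset\X$, belongs to the
weak* closure of
\[
  \{(T^*y^*)^2 : y^*\in S(\X^*)\cap\Y\cap D^\perp\}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~2]
The set $TB(L_\infty)$ is not totally bounded. Otherwise, by uniform
integrability, $T$ would map each weakly null sequence to a totally
bounded weakly null sequence, that is, to a norm null one.

Regard $\X$ as a subspace of $\Y^*$. By the norming hypothesis, this
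replaces its norm by an equivalent one. A bounded set that lies, for
each $\e>0$, within $\e$ of some finite dimensional subspace is totally
bounded. Hence there is $c>0$ such that for every finite $D\subset\X$
some $g\in B(L_\infty)$ satisfies
\[
  \operatorname{dist}_{\Y^*}(Tg,\spn D)>c .
\]
Since $D$ is finite, $\spn D$ is the annihilator in $\Y^*$ of
$\Y\cap D^\perp$. By the Hahn--Banach theorem, the distance above is
therefore the norm of $Tg$ as a functional on $\Y\cap D^\perp$. So some
$y_D^*\in S(\X^*)\cap\Y\cap D^\perp$ satisfies
\[
  c<y_D^*(Tg)=\int g\,T^*y_D^*\,d\mu\le\|T^*y_D^*\|_{L_2}.
\]
Direct the finite sets $D$ by inclusion, and let $w$ be a weak* cluster
point of the bounded net $\{(T^*y_D^*)^2\}$ in $L_\infty$. Then
$\int w\,d\mu\ge c^2$. The closure assertion holds because
$y^*_{D'}\in D^\perp$ for all $D'\supset D$.
\end{proof}

The second lemma is a form of Lyapunov's convexity theorem, and is also
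used in \cite{GJ2}. We include Lindenstrauss's proof \cite{L}.

\begin{lemma}
If $g\in B(L_\infty)$ and $F\subset L_1$ is finite, then there is a sign
$u$ with $\int uf\,d\mu=\int gf\,d\mu$ for all $f\in F$.
\end{lemma}

\begin{proof}[Proof of Lemma~3]
The nonempty, convex, weak*-compact set
$K=B(L_\infty)\cap(g+F^\perp)$ has an extreme point $u$. Suppose that
$|u|\le1-\e$ on a set $E$ of positive measure, where $\e>0$. As
$L_\infty(E)$ is infinite dimensional, there is $v\in F^\perp$ supported
on $E$ with $\|v\|_\infty=\e$. Then $u\pm v\in K$, which is impossible.
Hence $|u|=1$ almost everywhere.
\end{proof}

Here is the idea of the construction. To split a set $E$, we want a sign
on $E$ that is orthogonal to finitely many given functions and has inner
product $\delta\mu(E)$ with a new function $\ph=T^*x^*$. We choose $\ph$
itself orthogonal on $E$ to the given functions. If the mean of $\ph^2$
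over $E$ exceeds $\delta$, then a multiple of $\ph$ has the required
integrals, and Lemma~3 turns it into a sign. Lemma~2 provides such a
$\ph$ as long as the mean of $w$ over $E$ exceeds $\delta$. We put $w$
among the given functions, so that this mean never changes.

\begin{proof}[Proof of Theorem~1]
Assume $\|T\|=1$, take $w$ from Lemma~2, and put
$\delta=\frac12\int w\,d\mu$. At stage $n=0,1,2,\dots$ we choose
$x_n^*$, a sign $u_n$, and $Z_n$. Write $\ph_n=T^*x_n^*$. Let $\PP_n$ be
the partition of $\Omega$ according to the values of
$u_0,\dots,u_{n-1}$, so that $\PP_0=\{\Omega\}$. The inductive
hypothesis, which is clear for $n=0$, is
\begin{equation}\tag{$\dagger$}
  \mu(E)=2^{-n}\quad\text{and}\quad\int_Ew\,d\mu=2\delta\mu(E)
  \qquad(E\in\PP_n).
\end{equation}

At stage $n$, consider the finite subset of $L_1$
\[
  F_n=\Bigl\{1_Ef : E\in\PP_n,\
  f\in\{1,w\}\cup\bigcup_{m<n}\bigl(\{\ph_m\}\cup T^*Z_m\bigr)\Bigr\}.
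\]
By $(\dagger)$ and Lemma~2 with $D=TF_n$, there is
$x_n^*\in S(\X^*)\cap\Y$ such that $\ph_n\in F_n^\perp$ and
$\int_E\ph_n^2\,d\mu>\delta\mu(E)$ for every $E\in\PP_n$. Thus
\[
  g=\sum_{E\in\PP_n}\frac{\delta\mu(E)}{\int_E\ph_n^2\,d\mu}\,1_E\ph_n
\]
is in $B(L_\infty)$. It is also in $F_n^\perp$, since each member of
$F_n$ is supported on a single $E$. Lemma~3, applied to $g$ and
$F_n\cup\{1_E\ph_n:E\in\PP_n\}$, gives a sign $u_n\in F_n^\perp$ with
$\int_Eu_n\ph_n\,d\mu=\delta\mu(E)$ for every $E\in\PP_n$. As $1_E$ and
$1_Ew$ are in $F_n$, this sign cuts both $\mu(E)$ and $\int_Ew\,d\mu$ in
half, so $(\dagger)$ holds for $n+1$. To finish the stage, choose a
finite $Z_n\subset S(\X^*)$ that norms $\spn\{T1_E:E\in\PP_{n+1}\}$
within $\tau_n$.

For all $n,m\ge0$ we now have
\begin{equation}\tag{$*$}
  \int\ph_n\,d\mu=0\quad\text{and}\quad
  \frac1{\mu(E)}\int_Eu_m\ph_n\,d\mu=\delta\cdot\delta_{n,m}
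  \qquad(E\in\PP_m).
\end{equation}
Indeed, the function $1$, and also $1_Eu_m$ when $m<n$, is constant on
each member of $\PP_n$. It therefore lies in $\spn F_n$, which $\ph_n$
annihilates. When $m>n$, the function $1_E\ph_n$ lies in $F_m$, which
$u_m$ annihilates. The case $m=n$ is the choice of $u_n$.

Define the dyadic splitting by $A^0_1=[u_0=1]$ and
\[
  A^{n+1}_{2k-1}=A^n_k\cap[u_{n+1}=1],\qquad
  A^{n+1}_{2k}=A^n_k\cap[u_{n+1}=-1].
\]
The sets $A^n_k$ are the members of $\PP_{n+1}$ inside $A^0_1$, and
\[
  H_0=\{1+u_0\},\qquad
  H_m=\Bigl\{\frac{1_Eu_m}{\mu(E)}:E\in\PP_m,\ E\subset A^0_1\Bigr\}
  \quad(m\ge1).
\]
So (1) follows from $(*)$, and (4) from the choice of $Z_n$. Condition
(5) holds because $u_{n+1}$ annihilates $1_ET^*z^*\in F_{n+1}$ for
$E\in\PP_{n+1}$ and $z^*\in Z_n$.

For $m<n$ we have $\ph_m\in\spn F_n$, so $\{\ph_n\}$ is an orthogonal
sequence in $B(L_\infty)$. By Bessel's inequality,
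$\int f\ph_n\,d\mu\to0$ for $f\in L_2$, and hence by density for
$f\in L_1$. This is (2).

For (3), take scalars $a_0,\dots,a_N$ and $\e_n=\pm1$ with
$\e_na_n=|a_n|$. For $m\le N+1$, let $E_m\in\PP_m$ be the set where
$u_j=\e_j$ for all $j<m$, and let $p_m=1_{E_m}/\mu(E_m)$. Then $p_0=1$
and $p_{m+1}=p_m+\e_mu_mp_m$. So $(*)$ gives
$\int p_{N+1}\ph_n\,d\mu=\e_n\delta$ for $n\le N$. Since
$\|p_{N+1}\|_{L_1}=1$,
\[
  \delta\sum|a_n|\le\Bigl\|\sum a_n\ph_n\Bigr\|_\infty
  \le\Bigl\|\sum a_nx_n^*\Bigr\|\le\sum|a_n| .
\]
This proves both assertions about $\ell_1$.

By (4) and (5), $\|x\|\le\tau_n\|x+y\|$ whenever
$x\in\spn\bigcup_{j\le n}TH_j$ and $y\in\spn TH_{n+1}$. Iterating this
inequality gives the assertion about the decomposition. Finally, if $\X$
is separable, fix a dense sequence in $\X$ and add its first $n$ terms
to $D$ at stage $n$. Then $\{x_n^*\}$ is weak*-null.
\end{proof}

The universality of $T_0$ can now be read off, with the same isometry as
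in \cite{GJ2}. No extension theorem is needed for the second factor.

\begin{corollary}[Girardi--Johnson]
For every non-completely-continuous $T\colon L_1\to\X$ there is a
commutative diagram
\[
\begin{CD}
  L_1 @>{T}>> \X\\
  @A{A}AA @VV{B}V\\
  L_1 @>{T_0}>> \ell_\infty
\end{CD}
\]
in which $A$ is an isometric embedding. For separable $\X$, the space
$\ell_\infty$ can be replaced by $c_0$.
\end{corollary}

\begin{proof}[Proof of Corollary~4]
Let $A$ send the indicator of $[(k-1)2^{-n},k2^{-n})$ to
$1_{A^n_k}/\mu(A^0_1)$. This defines a linear isometry on the dyadic
step functions, and hence on $L_1$. It carries the $m$th level of the
usual Haar system onto $H_m$. Put $Bx=\delta^{-1}(x_n^*(x))_{n\ge0}$. By
(1), $BTAh=e_m=T_0h$ for every usual Haar function $h$ of level $m$, so
$BTA=T_0$. When $\{x_n^*\}$ is weak*-null, $B$ takes its values in
$c_0$.
\end{proof}

We turn to operators with arbitrary domain.

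\begin{theorem}[Girardi--Johnson]
No non-completely-continuous operator factors through every
non-completely-continuous operator.
\end{theorem}

As in \cite{GJ2}, we defeat a given operator with the formal identity on
a sequence space whose norm is close to that of $\ell_1$. The proof
there uses the factorization theorem for weakly compact operators and a
Tsirelson-like space. Beanland and Causey \cite{BC} obtained a stronger
result by descriptive set theory, and Causey \cite{C} obtained ordinal
versions using mixed Schreier spaces. The space below is an elementary
one of the latter kind. The average over signs at the end is the usual
device behind the diagonalization principle quoted in \cite{GJ2}.

\begin{proof}
Let $U\colon\X\to\Z$ be an operator and $\{x_n\}_{n\ge1}$ a weakly null
sequence with $\|Ux_n\|\ge1$ for all $n$. On the weak*-compact set
$K=B(\X^*)$, the continuous functions $x^*\mapsto|x^*(x_n)|$ are
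uniformly bounded and tend pointwise to zero. By the Riesz
representation theorem and dominated convergence, they are weakly null
in $C(K)$. By Mazur's theorem, their convex hull contains functions of
arbitrarily small norm. So for each $k\ge1$ there are $N_k\ge1$ and
weights $a_{k,1},\dots,a_{k,N_k}\ge0$ with sum $1$ such that
\begin{equation}\tag{$\ddagger$}
  \sum_{n\le N_k}a_{k,n}|x^*(x_n)|\le k^{-2}\|x^*\|\qquad(x^*\in\X^*).
\end{equation}

Let $W$ be the Banach space of those $v\in c_0$ for which
\[
  \|v\|_W=\sup_{k\ge1}\ \sup_{|G|\le N_k}\ \frac1k\sum_{i\in G}|v_i|
\]
is finite, and let $V\colon W\to c_0$ be the inclusion, which has norm
one. The mean of any $m$ distinct unit vectors has $W$-norm
$\sup_kk^{-1}\min(1,N_k/m)$, and this tends to $0$ as $m\to\infty$.
Hence no functional exceeds a fixed $\e>0$ on infinitely many unit
vectors. So the unit vectors are weakly null in $W$, and $V$ is not
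completely continuous.

Suppose that $U=BVA$, and fix $k$. Choose a set $G$ with $|G|\le N_k$
that contains, for each $n\le N_k$, a coordinate where $|Ax_n|$ is
largest. For $\e\in\{-1,1\}^G$, the functional
$x_\e^*(x)=\sum_{i\in G}\e_i(Ax)_i$ has norm at most $k\|A\|$. Since
$(Ax)_i=\Ave_\e\e_ix_\e^*(x)$ for $i\in G$, we have
\[
  1\le\|B\|\,\|Ax_n\|_\infty\le\|B\|\Ave_\e|x_\e^*(x_n)|
  \qquad(n\le N_k).
\]
Multiplying by $a_{k,n}$, summing, and using $(\ddagger)$ gives
$1\le\|A\|\,\|B\|/k$. This is false for large $k$.
\end{proof}

We close with a remark on what the proof of Theorem~1 yields beyond its
statement. The functions $T^*x_n^*$ are orthogonal, and the root $A^0_1$
has measure $1/2$ whatever the operator. Theorem~1 makes no claim about
the size of $\delta$. For $\|T\|=1$ our argument gives
$\delta\ge c^2/2$, with $c$ as in the proof of Lemma~2. The square is
the price of testing $T^*x_n^*$ against itself.

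\end{document}
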